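\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Bistability of Bose-Fermi mixtures without an ansatz: threshold, barrier, and collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian ansatz predicts that a trapped attractive Bose-Fermi mixture has two equilibria, a gas and a droplet. We prove this for the full density functional, with both quantum corrections and arbitrary density profiles. In weak traps bistability sets in at a sharp value of $|a_{BF}|/a_B$, given by an exact formula. Below it there is only one nodeless stationary state. Above it two minima coexist, however large the surplus of either species. We give an explicit condition on atom numbers and trap frequencies for the gas to exist, and a trap-independent lower bound, of optimal order, on the barrier protecting it. For large clouds in a range of compositions the condition is also necessary, up to a constant factor. For a $^{133}$Cs-$^6$Li mixture in an experimental trap the barrier exceeds $h\times145\,$kHz. Losses are neglected.
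\end{abstract}

\maketitle

Attraction between bosons and fermions limits the stability of their degenerate mixtures. Rubidium-potassium clouds collapse above a critical atom number \cite{Modugno02,Ospelkaus06}. In cesium-lithium mixtures the attraction lets a condensate trap a Fermi gas \cite{Chin17} and produces trains of solitons \cite{Chin19}. The collapse has been studied in mean-field theory \cite{Molmer98,Viverit00,Miyakawa,Roth02} and, numerically, with the leading correction included \cite{Albus03}.

Quantum fluctuations can stop a collapse and leave a self-bound droplet \cite{Petrov15}. In bosonic mixtures such droplets have been observed, together with a region where they compete with solitons \cite{Cabrera18,Cheiney18}. Rakshit {\it et al.} predicted Bose-Fermi droplets and found numerically the attraction needed to bind them \cite{Rakshit19}. Recent work treats nonzero temperatures \cite{Lewkowicz26} and the liquid-gas transition of the uniform resonant mixture \cite{Foster26}.

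Karpiuk, Gajda, and Brewczyk proposed that a trapped Bose-Fermi mixture is bistable \cite{KGB}. They described both clouds by Gaussians of equal widths and supported the result by simulations. Their energy has two minima, one of which is lost when the boson repulsion grows or when fermions are in large excess. A minimum within a two-parameter family need not be a minimum of the functional, however, and the family can also miss true minima. Nor can an ansatz bound a barrier from below. To our knowledge these questions have remained open.

Here we answer them for the functional of Refs.~\cite{Rakshit19,KGB},
\begin{equation}
E=\int\Big[\sum_{i=B,F}\big(c_i|\nabla u_i|^2+V_in_i\big)+\varepsilon(n_B,n_F)\Big]d^3r .
\label{E}
\end{equation}
The densities $n_i=u_i^2$ are normalized to $N_i$. The gradient coefficients are $c_B=\hbar^2/2m_B$ and $c_F=\hbar^2/18m_F$. The harmonic traps $V_i$ have a common center and axes, and arbitrary frequencies $\omega_{ij}$, $j=1,2,3$, with geometric means $\bar\omega_i$. For $a_B>0$ and $a=-a_{BF}>0$ we put
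\begin{gather*}
\eta=\frac a{a_B},\qquad w=\frac{m_B}{m_F},\qquad \lambda=\frac w{1+w},\\
g_B=\frac{4\pi\hbar^2a_B}{m_B},\quad g=\frac{2\pi\hbar^2a}{\lambda m_F},\quad
\gamma=\frac g{g_B}=\frac{\eta(1+w)}2 .
\end{gather*}
The local scales are $k_F=(6\pi^2n_F)^{1/3}$, $E_F=\hbar^2k_F^2/2m_F$, $p=(16\pi a_Bn_B)^{1/2}$, and $\alpha=p^2/k_F^2$. With $K=\frac35n_FE_F$, the energy density is
\begin{gather}
\varepsilon=K+\tfrac12g_Bn_B^2\big(1+\tfrac45\delta_B\big)-gn_Bn_F(1-\delta_{BF}),\nonumber\\
\delta_B=\frac{8a_Bp}{3\pi},\qquad \delta_{BF}=ak_FR(\alpha).
\label{eps}
\end{gather}
Here $\delta_B$ is the Lee-Huang-Yang correction \cite{Lee57} and $\delta_{BF}$ is the Viverit-Giorgini one \cite{Viverit02}. The integral $R$ is given in Appendix~\ref{eos}, and $R_0=R(0)$.

An {\it equilibrium} is a local minimum of (\ref{E}) at fixed $N_B,N_F$, in the energy space with squared norm $\sum_i\int[|\nabla u_i|^2+(1+r^2)u_i^2]$. A {\it stationary state} is a positive solution in this space of
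\begin{equation}
H_iu_i=\mu_iu_i,\qquad H_i=-c_i\nabla^2+V_i+\partial_i\varepsilon,
\label{EL}
\end{equation}
where $\partial_i=\partial/\partial n_i$. Every equilibrium is stationary.

We begin with the gas. In mean-field theory the uniform mixture becomes unstable \cite{Viverit00} when $k_F$ reaches
\begin{equation}
k_s=\frac{2\pi w}{(1+w)^2}\frac{a_B}{a^2}.
\end{equation}
Let $E_s=\hbar^2k_s^2/2m_F$, and let $p_s=2k_s\sqrt{\lambda/\eta}$ be the value of $p$ at $gn_B=E_s$. We denote by $\mathcal D_x$ the rectangle of densities with $k_F\le xk_s$ and $p\le xp_s$. The quantum corrections enter through three numbers,
\begin{gather}
\bar\delta_B=\frac{8a_Bp_s}{3\pi},\qquad
\bar\delta_{BF}=a\Big(R_0k_s+\frac{2p_s}{\pi\lambda}\Big),\nonumber\\
\beta=\frac{4\lambda^{5/2}J}{\sqrt\eta},\qquad J=\int_0^\infty\frac{dt}{\cosh t+w\sinh t}.
\end{gather}
We set $x_*=\min\{1/(1+\beta),\,1/(2\bar\delta_{BF})\}$, which tends to $1$ as $\eta\to\infty$. The traps and atom numbers enter through
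\begin{align}
\bar\mu_B&=\min_{\Theta>0}\Big[\frac{3\Theta}2+\sum_j\frac{\hbar^2\omega_{Bj}^2}{8\Theta}
+\frac{g_BN_B\bar\omega_B^3m_B^{3/2}}{(2\pi\Theta)^{3/2}}\Big],\nonumber\\
\bar\mu_F^2&=\frac{\sqrt3\,\pi^{1/3}}2\hbar^2\bar\omega_F^2(6N_F)^{2/3}
+\sum_j\frac{\hbar^2\omega_{Fj}^2}{12},\nonumber\\
M&=\bar\mu_F+\gamma(1+\bar\delta_B)\bar\mu_B .
\label{M}
\end{align}

{\bf Theorem 1.} {\it Suppose that for some $0<x<x_*$
\begin{equation}
M<E_s\big(x^2-\tfrac23x^3\big).
\label{crit}
\end{equation}
Then exactly one stationary state, the gas, has its densities in $\mathcal D_x$ everywhere. It is a strict local minimum with energy $E_g>0$. Every continuous path at fixed $N_B,N_F$ from the gas to another state with $E\le E_g$ reaches the energy $E_g+\Delta$, where}
\begin{gather}
\Delta=\frac{x}{16\sqrt{\kappa(x)}}\Big(\frac\eta\lambda\Big)^{3/2}E_s,\label{Delta}\\
\kappa(x)=\max_{\vartheta\ge1}\Big[\frac x6\vartheta^3-\frac{1-x}4\vartheta^2(\vartheta-1)^2\Big].\nonumber
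\end{gather}

For example, $\kappa(2/5)=9/64$ and $\kappa(3/5)=2/5$. The proof is in Appendix~\ref{gas}. The bound covers all deformations, including the growth of a small dense nucleus, which a Gaussian of variable width cannot describe. Such nucleation was studied for phase separation in Ref.~\cite{Solenov}; for rigorous local minima of trapped cubic Schr\"odinger systems see Ref.~\cite{Noris}.

The order of (\ref{Delta}) is optimal. For fixed $w$, large $\eta$, enough atoms, and a weak enough trap, the true barrier lies between $1/15$ and $0.45$ times $(\eta/\lambda)^{3/2}E_s$ (Appendix~\ref{onset}).

Whether a second equilibrium exists is decided by the number $\eta_c(w)\in(0,\infty)$ defined by
\begin{equation}
\frac1{\eta_c}=\max_{\alpha>0}\frac{5(1+w)\alpha}{4(3w+\alpha^{5/2})}
\left[1-\sqrt{\frac{3\pi\alpha R(\alpha)}{2(1+w)}}\right].
\label{etac}
\end{equation}

{\bf Theorem 2.} {\it (a) Let $\eta<\eta_c$, and fix $N_B,N_F$. If all trap frequencies are small enough, the gas is the only stationary state.

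(b) Let $\eta>\eta_c$. There are $N_0$ and $m_0>0$, depending only on $w$ and $\eta$, such that the mixture is bistable whenever $N_B,N_F\ge N_0$ and $M<m_0E_s$. The gas is then metastable, a ground state of lower energy exists, and the barrier (\ref{Delta}) separates them.}

The proof is in Appendix~\ref{onset}. Equation (\ref{etac}) is an exact expression for the binding threshold that was located numerically in Ref.~\cite{Rakshit19}. Part (a) shows that the positive-energy liquid found there below $\eta_c$ gives no further equilibrium in a weak trap. Part (b) places no restriction on $N_B/N_F$, so surplus fermions by themselves do not destroy bistability.

At fixed atom numbers the ground state in (b) has $E<0$ once the trap is weak enough. It then cannot disperse on release. Indeed, $\varepsilon\ge0$ in $\mathcal D_x$ and $\varepsilon\ge-C$ everywhere. Any energy-conserving evolution therefore keeps the densities outside $\mathcal D_x$ on a volume of at least $|E|/C$.

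We turn to the end of bistability. Let $\nu=N_B/N_F$ and
\[
e_0=\frac\hbar2\sum_j\Big[\Big(\frac19+\frac\nu w\Big)\big(\omega_{Fj}^2+\nu w\,\omega_{Bj}^2\big)\Big]^{1/2}.
\]

{\bf Theorem 3.} {\it There are numerical constants $\delta,C>0$ with the following property. If $\nu\le0.9\gamma$ and some equilibrium is dilute, meaning that $\delta_B,\delta_{BF}\le\delta$ everywhere, then}
\begin{equation}
\bar\mu_F+\nu\bar\mu_B\le C\big[(\gamma/\nu)^2E_s+e_0\big].
\label{nec}
\end{equation}

The proof is in Appendix~\ref{end}. The gas of Theorem 1 is dilute in this sense when $\eta$ is large. At fixed $\nu$ the energy $e_0$ does not grow with the atom numbers. For large clouds, then, a condition of the form (\ref{crit}) is also necessary for a dilute equilibrium, with a constant depending on $\nu/\gamma$.

At fixed $\eta$ one has $E_s\propto a_B^{-2}$, so raising $a_B$ removes every dilute equilibrium of a large cloud. This is the counterpart of the loss of one minimum seen in Ref.~\cite{KGB}. In units of $a_B$, however, the functional involves $a_B$ only through $a_B^2\omega_{ij}$. Weakening the trap restores bistability at any repulsion.

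As an example we take the $^{133}$Cs-$^6$Li mixture with $a_B=10\,a_0$, $a_{BF}=-60\,a_0$, and $N_B=3\times10^4$, where $a_0$ is the Bohr radius. The trap frequencies are $(130,130,6.5)\,$Hz for cesium and $(400,400,36)\,$Hz for lithium. For $N_F=2\times10^4$ the simulations of Ref.~\cite{KGB} gave a long-lived elongated cloud. Appendix~\ref{numbers} shows that this mixture is bistable for every $1500\le N_F\le2\times10^4$. The gas has positive energy, the ground-state energy is below $-h\times3.6\,$GHz, and
\[
\Delta>h\times145\,{\rm kHz}\approx k_B\times7\,\mu{\rm K}.
\]
It also shows that $\eta_c<3.45$, consistent with the numerical value $2.8$ \cite{Rakshit19}. Theorem 2(b) thus covers $a_B=250\,a_0$, $\eta=3.6$, in the regime where Ref.~\cite{KGB} found a single minimum in the experimental trap.

These are results about the functional (\ref{E}), not about the many-body Hamiltonian. In the gas of the example both corrections are below $2\%$. In the droplet they are not small, higher orders may matter \cite{Foster26}, and three-body losses are severe \cite{Rakshit19,KGB}. The barrier bound is insensitive to the dense phase: outside $\mathcal D_x$ it uses only that the correction to the mean-field energy increases with both densities. We have not evaluated the constants in Theorem 3, treated $\eta=\eta_c$, or excluded additional minima above $\eta_c$.

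In summary, the bistability of a trapped Bose-Fermi mixture is a property of the full density functional. In weak traps it begins at the ratio (\ref{etac}) and survives any boson repulsion and any excess of either species. The gas exists under the condition (\ref{crit}) and is protected by the barrier (\ref{Delta}). No dilute equilibrium remains once (\ref{nec}) fails.

\appendix

\section{Equation of state: bounds}
\label{eos}

Measure momenta in units of $k_F$. Let $\langle\cdot\rangle$ be the average over $|{\bf q}|<1$, and let $\theta$ be the indicator of $|{\bf q}+{\bf k}|>1$, with ${\bf k}$ along $z$. Put $e=k^2$, $S=k/\sqrt{k^2+\alpha}$, and $D=w(k^2+2kq_z)$, so that $D>0$ when $\theta=1$. Then
\begin{equation}
R(\alpha)=\frac2\pi\int_0^\infty\!dk\Big[1-(1+w)k^2\Big\langle\frac{\theta S^2}{e+SD}\Big\rangle\Big].
\label{R}
\end{equation}
In the notation of Ref.~\cite{KGB}, $R=\frac{3\pi}2\lambda(6\pi^2)^{-2/3}A(w,\alpha)$. The known value at $\alpha=0$ \cite{Albus02,Albus03} can be written as
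\begin{equation}
R_0=\frac3{2\pi}\Big[\frac{2w^2\ln w}{(w+1)(w-1)^2}-\frac1{w-1}\Big].
\label{R0}
\end{equation}

{\it Size.} The reflection ${\bf q}\to-{\bf q}-{\bf k}$ preserves the region $\theta=0$ and reverses $D$. Hence $L(k)\equiv wk^2\langle\theta/D\rangle$ is the principal value of $\langle k^2/(k^2-4q_z^2)\rangle$, and
\begin{equation}
\int_0^\Lambda(1-L)\,dk=\Big\langle|q_z|\ln\Big|\frac{\Lambda+2|q_z|}{\Lambda-2|q_z|}\Big|\Big\rangle\ge0 .
\label{L}
\end{equation}
The inequality $(1+w)^2/(e+D)\le1/e+w^2/D$ then gives $R_0\ge\frac2{\pi(1+w)}\int\langle1-\theta\rangle dk>0$. Next,
\[
0\le\frac1{e+D}-\frac{S^2}{e+SD}\le\frac{(1-S)(2e+D)}{(e+D)^2}\le\frac{1-S}D .
\]
Since $1-S$ decreases with $k$, integration by parts and (\ref{L}) give $\int(1-S)L\le\int(1-S)=\sqrt\alpha$. Therefore
\begin{equation}
0<R_0\le R(\alpha)\le R_0+\frac{2\sqrt\alpha}{\pi\lambda}.
\label{Rb}
\end{equation}

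{\it Derivatives.} For $D>0$ and $y=(v^2+e^2)/e$,
\[
\frac{S^2}{e+SD}=\frac2\pi\int_0^\infty\frac{dv}{y+\alpha}\,\frac D{v^2+D^2}.
\]
Thus $R$ is a superposition, with positive weights, of the functions $1-\tau$, where $\tau=y/(y+\alpha)$ and $y\ge0$. The constant $R_0$ corresponds to $y=0$. Accordingly $\varepsilon_q\equiv gn_Bn_F\delta_{BF}$ is a positive superposition of terms $\phi=n_Bn_F^{4/3}(1-\tau)$. These obey
\begin{gather*}
n_B\partial_B\phi=(1+\tau)\phi,\qquad n_F\partial_F\phi=\tfrac23(2-\tau)\phi,\\
n_B^2\partial_B^2\phi=2\tau^2\phi,\quad
n_Bn_F\partial_B\partial_F\phi=\tfrac43(1+\tau-\tau^2)\phi .
\end{gather*}
Because $0\le\tau\le1$, we obtain
\begin{gather}
0\le\partial_B\varepsilon_q\le2gn_F\delta_{BF},\quad
0\le\partial_F\varepsilon_q\le\tfrac43gn_B\delta_{BF},\nonumber\\
\partial_B^2\varepsilon_q\ge0,\qquad
0\le\partial_B\partial_F\varepsilon_q\le\tfrac53g\delta_{BF}.
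\label{der}
\end{gather}

We also need a bound on $\partial_F^2\varepsilon_q$ that remains useful as $n_F\to0$. By the same reflection, $\theta/(e+SD)$ in (\ref{R}) may be replaced by ${\rm sgn}D/(e+S|D|)$. In physical units $n_F$ then enters $\varepsilon_q$ only through the radius of the ${\bf q}$ ball. The angular integration on its surface gives
\[
\partial_F\varepsilon_q=\frac{2gan_B}\pi\int_0^\infty\!dk
\Big[1-\frac{Sk}{2\lambda Q}\ln\frac{z+k+Q}{z+|k-Q|}\Big],
\]
with $Q=2k_F$, $S=k/\sqrt{k^2+p^2}$, and $z=\sqrt{k^2+p^2}/w$. For $k<Q$ the logarithm divided by $Q$ decreases with $Q$. For $k>Q$ put $Z=z+k\ge k/\lambda$. Then
\[
\partial_Q\Big[\frac1Q\ln\frac{Z+Q}{Z-Q}\Big]\le\frac{2Q}{Z(Z^2-Q^2)}\le\frac{2\lambda^2Q}{k^2(Z-Q)}.
\]
The substitution $k=Q+p\sinh t$, for which $\sqrt{k^2+p^2}\ge p\cosh t$, shows that
\[
\int_Q^\infty\frac{dk}{\sqrt{k^2+p^2}\,(Z-Q)}\le\frac{wJ}p .
\]
Hence $\partial(\partial_F\varepsilon_q)/\partial k_F\ge-8gan_B\lambda wJk_F/(\pi p)$, that is,
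\begin{equation}
\partial_F^2\varepsilon_q\ge-\beta\frac p{p_s}K'',\qquad K''=\frac{g^2}{g_B}\frac{k_s}{k_F}.
\label{FF}
\end{equation}

{\it Convexity.} In $\mathcal D_x$ with $x<x_*$, Eq.~(\ref{Rb}) gives $\delta_{BF}<1/2$. By (\ref{der}) and (\ref{FF}),
\[
\partial_B^2\varepsilon\ge g_B,\quad|\partial_B\partial_F\varepsilon|\le g,\quad
\partial_F^2\varepsilon\ge\frac{1-\beta x}x\frac{g^2}{g_B}>\frac{g^2}{g_B}.
\]
So the Hessian is positive definite and $\varepsilon$ is convex in $\mathcal D_x$. It is nonnegative there, since it vanishes with its gradient at the origin.

{\it Ground state.} Negative $\varepsilon$ requires $\delta_{BF}<1$, hence $k_F<1/(aR_0)$. It follows that $\varepsilon\ge-Cn_B$ and $\varepsilon\ge-C$. By (\ref{Rb}), the terms of $\varepsilon$ are bounded by powers of $|u|$ between $10/3$ and $5$. The energy space embeds compactly in the corresponding $L^s$ spaces, so a ground state exists by the direct method.

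We use the following standard facts \cite{LiebLoss}. Nonnegative normalized solutions of (\ref{EL}) are positive, twice differentiable, and exponentially decaying. Each $\mu_i$ is then the lowest eigenvalue of $H_i$.

\section{Gas state: existence and barrier}
\label{gas}

{\it Existence.} Let $f$ be the fermion density at $k_F=xk_s$, and let $E_f=x^2E_s$. Then $\gamma gf=\frac23xE_f$. Condition (\ref{crit}) allows us to choose a boson density $b$ with
\begin{equation}
(1+\bar\delta_B)\bar\mu_B+gf<g_Bb,\qquad\bar\mu_F+gb<E_f .
\label{bf}
\end{equation}
In particular $[0,b]\times[0,f]\subset\mathcal D_x$.

Take $b'$ and $f'$ slightly above $b$ and $f$. Choose smooth cutoffs $\chi_B\le b'$ and $\chi_F\le f'$, with $0\le\chi_i'\le1$, equal to the identity on $[0,b]$ and $[0,f]$. Define $\tilde\varepsilon$ by two changes in (\ref{eps}). The last term is evaluated at $(\chi_B(n_B),\chi_F(n_F))$, and the middle term is replaced by $\int_0^{n_B}g_Bn[1+\delta_B(\chi_B(n))]dn$. By (\ref{der}) and $\delta_{BF}<1/2$, at all densities
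\begin{gather}
g_Bn_B-gf'\le\partial_B\tilde\varepsilon\le(1+\bar\delta_B)g_Bn_B,\nonumber\\
E_F-gb'\le\partial_F\tilde\varepsilon\le E_F .
\label{tilde}
\end{gather}

The modified functional has a positive minimizer $u^g$. Test its operators $H_i$ with normalized Gaussians $\varphi^2\propto e^{-V_i/\Theta}$. Use the upper bounds in (\ref{tilde}), together with
\[
\int\varphi^2n_B\le N_B\max\varphi^2,\quad\int\varphi^2n_F^{2/3}\le N_F^{2/3}\|\varphi^2\|_3 .
\]
Optimizing over $\Theta$ for each species gives
\begin{equation}
\mu_B\le(1+\bar\delta_B)\bar\mu_B,\qquad\mu_F\le\bar\mu_F .
\label{mu}
\end{equation}
At the maximum of $u_i^g$ we have $\nabla^2u_i^g\le0$, so $\partial_i\tilde\varepsilon\le\mu_i$ there. The lower bounds in (\ref{tilde}) and the strict inequalities (\ref{bf}) now give $\max n_B<b$ and $\max n_F<f$. The cutoffs are inactive, and $u^g$ solves (\ref{EL}).

{\it Uniqueness.} Put $\Omega=E-\sum_i\mu_i\int n_i$, with $\mu_i$ and $H_i$ those of $u^g$. For any $u$, normalized or not,
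\begin{align}
&\Omega[u]-\Omega[u^g]=\sum_i\langle u_i|H_i-\mu_i|u_i\rangle\nonumber\\
&\quad+\int\Big[\varepsilon(n)-\varepsilon(n^g)-\sum_i\partial_i\varepsilon(n^g)(n_i-n_i^g)\Big].
\label{Om}
\end{align}
The first term is nonnegative. If $n\ne n^g$ takes values in $\mathcal D_x$, the second is positive by convexity. Two distinct stationary states in $\mathcal D_x$ with equal atom numbers would thus each have a higher energy than the other, which is impossible. Also $E_g>0$, because $\varepsilon\ge0$ in $\mathcal D_x$.

{\it Barrier.} For an arbitrary state define the excess densities $s=(n_B-b)_+$ and $t=(n_F-f)_+$. Let $\hat n=(n_B-s,n_F-t)$ be the truncated state, and put $\psi=(u_B-\sqrt b)_+$. By (\ref{Om}), $\Omega[\hat u]\ge\Omega[u^g]$.

Truncation lowers the bosonic gradient energy by $c_BY$, where $Y=\int|\nabla\psi|^2$. It does not raise the fermionic gradient energy, the trap energy, or either quantum correction. Moreover $n_Bn_F-\hat n_B\hat n_F\le fs+bt+st$. Therefore
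\begin{gather}
\Omega[u]-\Omega[u^g]\ge c_BY+\int(h_Bs+h_Ft+\Phi),\label{split}\\
\Phi=\tfrac12g_Bs^2+K(f+t)-K(f)-(E_f+gs)t .\nonumber
\end{gather}
Here $h_B=g_Bb-gf-\mu_B$ and $h_F=E_f-gb-\mu_F$ are positive by (\ref{bf}) and (\ref{mu}).

Put $\sigma=gs/E_f$. Minimization over $t$ gives
\[
\Phi\ge\tfrac12g_Bs^2-\tfrac25fE_f\big[(1+\sigma)^{5/2}-1-\tfrac52\sigma\big].
\]
The bracket is at most $\frac{15}8\sigma^2+\frac5{16}\sigma^3$. Using $\gamma gf=\frac23xE_f$, we find
\[
\Phi\ge-\frac{g_BE_f^2}{2g^2}\Big[\frac x6\sigma^3-(1-x)\sigma^2\Big].
\]
Let $\zeta=\sqrt{1+\sigma}-1$ and $\vartheta=1+2/\zeta$, so that $\sigma=\vartheta\zeta^2$. The last bracket is then at most $\kappa(x)\zeta^6$. Since $b<E_f/g$, we have $\psi=\sqrt{b+s}-\sqrt b\ge\zeta\sqrt{E_f/g}$. Hence
\[
\Phi\ge-B\psi^6,\qquad B=\frac{g_Bg\,\kappa(x)}{2E_f}.
\]

The Sobolev inequality \cite{LiebLoss} reads $\int\psi^6\le(Y/S_3)^3$, with $S_3=3(\pi/2)^{4/3}$. At fixed atom numbers (\ref{split}) becomes
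\[
E-E_g\ge c_BY-B(Y/S_3)^3+\int(h_Bs+h_Ft).
\]
The polynomial in $Y$ increases on $[0,Y_*]$, where $Y_*^2=c_BS_3^3/3B$. Its value at $Y_*$ is $\frac{\pi^2}2c_B^{3/2}B^{-1/2}$, which equals (\ref{Delta}).

If $Y\le Y_*$ and $E\le E_g$, then $s=t=0$, and (\ref{Om}) forces $u=u^g$. Since $Y$ is continuous in the energy space, the gas is a strict local minimum. Any path to another state with $E\le E_g$ must cross $Y=Y_*$, where $E\ge E_g+\Delta$. This proves Theorem 1.

\section{Onset of bistability: the critical ratio}
\label{onset}

Let $G=K+\frac25g_Bn_B^2\delta_B$. The definitions give
\begin{gather*}
\frac{n_B}{n_F}=\frac{3\pi\alpha}{8k_Fa_B},\qquad\frac{gn_B}{E_F}=\frac{\eta\alpha}{4\lambda},\\
G=n_FE_F\,\frac{3w+\alpha^{5/2}}{5w}.
\end{gather*}
The inequality of arithmetic and geometric means yields
\[
\tfrac12g_Bn_B^2+\varepsilon_q\ge gn_Bn_F\sqrt{\frac{3\pi\alpha R(\alpha)}{2(1+w)}} .
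\]
For each $\alpha$ equality holds at one value of $k_F$. Consequently
\begin{equation}
\min_{n_B,n_F}\varepsilon/G=1-\eta/\eta_c .
\label{G}
\end{equation}
The maximum in (\ref{etac}) is attained and positive. Indeed, the function there vanishes at $\alpha=0$, is positive for small $\alpha$, and is negative for large $\alpha$.

{\it Part (a).} Stationarity under dilations (the virial identity), combined with (\ref{EL}), gives
\begin{equation}
\mu_BN_B+\mu_FN_F=\tfrac13T+\tfrac53E_{tr}+\int\varepsilon ,
\label{vir}
\end{equation}
where $T$ is the gradient energy and $E_{tr}$ the trap energy. Let $\mu=\max_i\mu_i$, and let $\omega$ be the largest trap frequency. In this part the constants $C$ depend on neither the trap nor the state. Equations (\ref{G}) and (\ref{vir}) imply $0<T+\int G\le C\mu$.

By (\ref{Rb}) and (\ref{der}), $\partial_i\varepsilon\le C(G^{2/5}+G^{4/5})$. Test $H_i$ with an isotropic Gaussian of width proportional to $\omega^{-1/2}$. Jensen's inequality gives
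\[
\mu\le C\big[\omega+(\omega^{3/2}\mu)^{2/5}+(\omega^{3/2}\mu)^{4/5}\big].
\]
Thus $\mu\to0$ and $T\to0$ as $\omega\to0$, uniformly over all stationary states. By the Sobolev inequality $\|u\|_6\to0$.

Let $i'$ denote the other species. Since $\partial_i\varepsilon\ge-gn_{i'}$, in any fixed units
\[
(1-c_i\nabla^2)u_i\le(1+\mu+gn_{i'})u_i .
\]
The kernel of $(1-c_i\nabla^2)^{-1}$ is positive and belongs to $L^{6/5}\cap L^2$. Hence $\max u_i\le C(\|u\|_6+\|u\|_6^3)\to0$. Fix $x<x_*$. For small $\omega$ every stationary state lies in $\mathcal D_x$, and (\ref{crit}) holds. Theorem 1 gives uniqueness.

{\it Part (b).} By (\ref{G}), $\varepsilon$ is negative at some pair of densities. A large ball filled with these densities, with a smooth edge of fixed width, is a profile $d=(d_B,d_F)$ whose energy without the trap, $E_0[d]$, is negative. In units of $a_B$ it can be chosen depending only on $w$ and $\eta$. Let $N_i^d$ be its atom numbers, and let $N_0=\max_iN_i^d$.

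As $M/E_s\to0$, Theorem 1 applies with $x\to0$, so $\max n_i^g\to0$. By (\ref{M}) all frequencies also tend to zero. Consider
\begin{equation}
n_i=n_i'+d_i,\qquad n_i'=(1-N_i^d/N_i)\,n_i^g .
\label{trial}
\end{equation}
The gradient energy is subadditive in the density, and $\int V_id_i\to0$. Further,
\[
\int|\varepsilon(n')-\varepsilon(n^g)|\le\sum_iN_i^d\sup_{\mathcal D_x}|\partial_i\varepsilon|\to0 .
\]
Finally, $\varepsilon(n'+d)-\varepsilon(n')-\varepsilon(d)$ tends to zero uniformly and is bounded in modulus by $C(d_B+d_F)$, so its integral tends to zero. Altogether
\begin{equation}
E[n]\le E_g+E_0[d]+o(1),
\label{add}
\end{equation}
uniformly in $N_i\ge N_0$ and in the shape of the traps. For small $M/E_s$ the ground state therefore lies below the gas. This proves Theorem 2.

By convexity $E_g\le\sum_i\mu_iN_i$, so (\ref{mu}) shows that $E_g\to0$ at fixed atom numbers. The ground-state energy is then eventually negative.

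{\it Order of the barrier.} Use (\ref{trial}) with $gd_B=E_F(d_F)=25E_se^{-r^2/l^2}$, and increase $l$ from zero until $E_0[d]<0$. This is a continuous path, along which (\ref{add}) holds uniformly. Here $E_0[d]=T_1l-W_1l^3$. As $\eta\to\infty$ at fixed $w$, the quantum corrections and the fermionic gradient term become negligible, and
\begin{gather*}
T_1\simeq\tfrac{75}2\pi^{3/2}c_BE_s/g,\\
W_1\simeq\tfrac{625}2\pi^{3/2}\big[\tfrac83(\tfrac25)^{3/2}-2^{-3/2}\big]g_BE_s^2/g^2 .
\end{gather*}
The maximum over $l$ is $2(T_1/3)^{3/2}W_1^{-1/2}$, which for large $\eta$ is below $0.45\,(\eta/\lambda)^{3/2}E_s$. The lower constant $1/15$ follows from (\ref{Delta}) at $x=2/5$.

\section{End of bistability: dilation argument}
\label{end}

Here $C$ denotes numerical constants. For a dilute equilibrium put $E_K=\int K$, $I=\frac12g_B\int n_B^2$, and $W=g\int n_Bn_F$. Let $E_q$ be the sum of both quantum corrections, so that $0\le E_q\le\delta(I+W)$.

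Apply the dilation $n_i\to e^{3t}n_i(e^t{\bf r})$, and denote $t$ derivatives at $t=0$ by primes. The first and second derivatives multiply each term $\phi$ of Appendix~\ref{eos} by $4+\tau$ and $16+7\tau+2\tau^2$, respectively. The Lee-Huang-Yang energy scales as $e^{9t/2}$. Hence $E_q'\le5E_q$ and $E_q''-3E_q'\le10E_q$. An equilibrium satisfies
\begin{gather*}
2(T+E_K)-2E_{tr}+3(I-W)+E_q'=0,\\
4(T+E_K)+4E_{tr}+9(I-W)+E_q''\ge0 .
\end{gather*}
Together with (\ref{vir}), these give
\begin{gather}
T+E_K\le5(E_{tr}+E_q),\quad W-I\le\tfrac83E_{tr}+5E_q,\nonumber\\
\mu_BN_B+\mu_FN_F\ge\tfrac13(2E_{tr}-7E_q).
\label{dil}
\end{gather}

Splitting $\int n$ at a radius and using H\"older's inequality gives $(\int n)^7\le C(\int n^2)^2(\int r^2n)^3$ and $(\int n)^{8/3}\le C\int n^{5/3}\int r^2n$. Apply these in coordinates that make $V_i$ isotropic, and use the uncertainty relation for the zero-point terms of (\ref{M}). The result is
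\begin{align}
N_B\bar\mu_B&\le C\big[(TE_{tr})^{1/2}+I^{2/5}E_{tr}^{3/5}\big],\nonumber\\
N_F\bar\mu_F&\le C\big[(T+E_K)E_{tr}\big]^{1/2}.
\label{interp}
\end{align}

The argument for (\ref{mu}) gives $\mu_B\le(1+\delta)\bar\mu_B$, while (\ref{EL}) gives $\mu_BN_B\ge2I-W$. Thus $I\le(1+\delta)N_B\bar\mu_B+(W-I)$. By (\ref{dil}), (\ref{interp}), and Young's inequality, $I+W\le C(E_{tr}+E_q)$. For small enough $\delta$ this implies $E_q\le E_{tr}/7$. Then
\begin{equation}
\bar\mu_F+\nu\bar\mu_B\le CE_{tr}/N_F\le3C(\mu_F+\nu\mu_B).
\label{low}
\end{equation}

For $\nu\le0.9\gamma$ and $\delta\le1/25$, Eq.~(\ref{der}) shows that the terms of $\partial_F\varepsilon+\nu\partial_B\varepsilon$ proportional to $n_B$ have a negative sum. At every point, therefore,
\[
\partial_F\varepsilon+\nu\partial_B\varepsilon\le E_F-(1-2\delta)\nu gn_F
\le\frac{\gamma^2E_s}{3(1-2\delta)^2\nu^2}.
\]
Test $H_F+\nu H_B$ with the ground state of $-(c_F+\nu c_B)\nabla^2+V_F+\nu V_B$, whose energy is $e_0$. This gives $\mu_F+\nu\mu_B\le e_0+(\gamma/\nu)^2E_s$. With (\ref{low}), Theorem 3 follows.

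\section{Cesium-lithium mixture: numbers}
\label{numbers}

All numbers below are values of closed formulas. We use $w=22.095$, $\hbar/m_F=1.0558\times10^{-8}\,{\rm m^2/s}$, and $a_0=0.052918\,$nm, and quote energies divided by $h$. Equations (\ref{R0}) and (\ref{Rb}) give $R\le0.118+0.666\sqrt\alpha$. Inserting $\alpha=1.69$ in (\ref{etac}) yields $1/\eta_c>0.29$, so $\eta_c<3.45$.

{\it Gas.} For $a_B=10\,a_0$ and $\eta=6$ we have $\gamma=69.29$, $k_s=13.66\,\mu{\rm m}^{-1}$, and $E_s=156.8\,$kHz. Also $J={\rm arccosh}(w)/\sqrt{w^2-1}=0.172$, $\beta<0.26$, $\bar\delta_{BF}<0.03$, and $\bar\delta_B<0.005$. Hence $x_*>0.79$.

The choice $\Theta=130\,$Hz gives $\bar\mu_B<336\,$Hz. For $N_F\le2\times10^4$ we have $\bar\mu_F<9.96\,$kHz, so $M<33.4\,$kHz. At $x=3/5$ the right side of (\ref{crit}) exceeds $33.8\,$kHz. Theorem 1 applies, with $\Delta=0.93E_s>145\,$kHz.

{\it Droplet.} Place all bosons and $1500$ fermions in profiles $d_i\propto e^{-r^2/l^2}$, so that $d_B/d_F=20$. Choose $\alpha=1.44$ at the center. There $k_Fa_B=3\pi\alpha/160$ and $E_F=21.6\,$MHz, and normalization gives $(k_Fl)^3=9000\sqrt\pi$. By (\ref{Rb}),
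\begin{align*}
\frac{E_0[d]}{1500E_F}\le{}&\Big(\frac35\Big)^{5/2}+\frac{20\alpha}{2^{7/2}w}
+\Big(\frac25\Big)^{3/2}\frac{\alpha^{5/2}}{5w}-\frac{\eta\alpha}{2^{7/2}\lambda}\\
&+\frac{\eta\alpha\,ak_F}{4\lambda}\Big[\Big(\frac37\Big)^{3/2}R_0
+\Big(\frac25\Big)^{3/2}\frac{2\sqrt\alpha}{\pi\lambda}\Big]\\
&+\frac3{2k_F^2l^2}\Big(\frac{20}w+\frac19\Big).
\end{align*}
The six terms are at most $0.279$, $0.116$, $0.006$, $-0.798$, $0.271$, and $0.003$. These bounds sum to $-0.123$, so $E_0[d]<-3.9\,$GHz.

Put the remaining fermions in the Gaussian that gives $\bar\mu_F$ for $N_F=2\times10^4$. Their density $m$ is below $1\,\mu{\rm m}^{-3}$. In the combined state $\delta_{BF}<1/2$, so $\partial_F\varepsilon\le E_F$. Adding these fermions thus raises $\varepsilon$ by at most $m[E_F(m)+E_F(d_F)]$.

The first term, with the gradient and trap energies of $m$, costs at most $2\times10^4\,\bar\mu_F<0.2\,$GHz. The second term and the trap energy of the droplet cost less than $2\,$MHz. The ground-state energy is therefore below $-3.6\,$GHz.

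\end{document}
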